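\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Area}{\operatorname{Area}}

\title{A degree count on a family of negative curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a toric surface of Picard number one, blown up at a general
point. For every $m\geq 1$, Gonz\'alez-Anaya, Gonz\'alez and Karu found
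such surfaces with a negative curve of multiplicity $m$, some with
finitely generated Cox ring and some without. We give a short proof of
their theorems. The failure of finite generation is obtained by
substituting a parametrization of the negative curve into a polynomial
and one of its partial derivatives, and then comparing degrees.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero.

A normal projective variety $X$ is called a Mori Dream Space (MDS) when
the $k$-algebra
\[ \Cox(X)=\bigoplus_{[D]\in\Cl(X)} H^0(X,\cO_X(D)) \]
is finitely generated \cite{HuKeel}. The varieties in this note are the
surfaces
\[ X=\Bl_{t_0}X_\Delta, \]
where $X_\Delta$ is the toric surface of a rational triangle
$\Delta\subset\RR^2$ and $t_0=(1,1)$ is the identity of the torus. Blowups
of weighted projective planes are of this form. We write $E$ for the
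exceptional curve and $H$ for the pullback of the class given by $\Delta$.
By a negative curve we mean an irreducible curve $C\neq E$ with
$C^2\leq0$.

Cutkosky \cite{Cutkosky} showed that the blowup of a weighted projective
plane is a MDS exactly when it has a negative curve and a second curve
that misses it. The first non-MDS among these blowups are due to Goto,
Nishida and Watanabe \cite{GNW}, and many more were found by Gonz\'alez and
Karu \cite{GK}. Their negative curves have multiplicity one at $t_0$.
Multiplicity two occurs in a MDS studied by Srinivasan \cite{Srinivasan}
and in the non-MDS of Kurano and Nishida \cite{KN}. Gonz\'alez-Anaya,
Gonz\'alez and Karu \cite{GGK1} extended both examples to every
multiplicity. Our purpose is to give a simple proof of their three
theorems.

The first theorem provides the curves.

\begin{theorem}\label{thm-curves}
Let $m\geq1$, and let $N_m$ be the convex hull of $(0,0)$, $(m-1,0)$ and
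$(m,m+1)$. Up to a scalar, exactly one polynomial $\xi_m\in k[x,y]$ has
Newton polygon $N_m$ and vanishes to order $m$ at $t_0$. This polynomial
is irreducible.
\end{theorem}

The other two theorems concern triangles drawn around $N_m$.

\begin{theorem}\label{thm-mds}
Let $m\geq 1$, and let $\Delta\supseteq N_m$ be a rational triangle of
area at most $m^2/2$, two of whose vertices are $(0,0)$ and $(m,m+1)$.
Then $\xi_m$ defines a negative curve of class $H-mE$ in
$X=\Bl_{t_0}X_\Delta$, and $X$ is a MDS.
\end{theorem}

\begin{theorem}\label{thm-nonmds}
Let $m\geq1$, and let $\Delta$ have vertices $(-\alpha,0)$,
$(m-1+\beta,0)$ and $(m,m+1)$, where $\alpha,\beta\in\QQ$ and
\begin{equation}\label{eq-range}
\alpha>0,\qquad \beta>\frac1{m+2},\qquad \alpha+\beta\leq\frac1{m+1}.
\end{equation}
Then $\xi_m$ defines a negative curve of class $H-mE$ in
$X=\Bl_{t_0}X_\Delta$, and $X$ is not a MDS.
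\end{theorem}

The hypothesis in \cite[Theorem~1.3]{GGK1} is
\begin{equation}\label{eq-oldrange}
\begin{aligned}
0&<\alpha<\frac1{1+(m+1)+(m+1)^2},\\
\frac1{m+2}&<\beta<
1-\frac{1}{1+\frac1{m+1}+\frac1{(m+1)^2}-\frac{\alpha}{1-(m+2)\alpha}}.
\end{aligned}
\end{equation}
It implies \eqref{eq-range}, as we check in Lemma~\ref{lem-range}.

\begin{example}
For $m=2$, the values $\alpha=1/16$ and $\beta=25/97$ satisfy
\eqref{eq-range}. They give the non-MDS $\Bl_{t_0}\PP(16,97,683)$ of
Kurano and Nishida.
\end{example}

The difficult statement is Theorem~\ref{thm-nonmds}, and it has been
proved three times. The proof in \cite{GGK1} follows \cite{KN}: it builds
sections in characteristic $p$ and uses a cohomology vanishing to reduce
the question to a single divisor class. The same authors reached the range
\eqref{eq-range}, apart from the line $\alpha+\beta=1/(m+1)$, in
\cite{GGK2}, again through characteristic $p$. In \cite{GGK3} they
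dispensed with positive characteristic and higher cohomology. There the
$\xi_m$ belong to two-parameter families of negative curves, linked to one
another by algebraic relations, and Theorem~\ref{thm-nonmds} is the case
$RT(m,1)$ of a classification for these families. This is the simplest
earlier proof that we know of.\footnote{Our description of \cite{GGK3}
follows that paper's own account of its results and methods. We have not
compared the two arguments step by step.} We do not treat the other curves
of \cite{GGK3}, and we claim novelty only for the proof.

Our argument takes place in $k[t]$. If $X$ is a MDS, then there is a
polynomial $\zeta(x,y)$, supported in a certain triangle and highly
singular at $t_0$, that has a nonzero coefficient at a vertex. We
substitute
\[ x=t^{m+1},\qquad y=-(t^{-1}+t^{-2}+\dots+t^{-m}) \]
into $\zeta$ and $\partial\zeta/\partial y$. The derivative then has more
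roots than its degree allows, and its vanishing forces the vertex
coefficient to be zero. This is Proposition~\ref{prop-key}, which can be
read independently of everything else. It treats all multiples of the
relevant divisor at once. It needs no second negative curve, no relations
among the $\xi_m$, no cohomology and no reduction modulo $p$.

The rest of the note is a condensed form of known arguments. The reduction
to a vertex coefficient is as in \cite{GK,GGK1}, and
Lemma~\ref{lem-cones} is a version of Cutkosky's criterion. The formula
for $\xi_m$ and the use of the curve $y=1$ in Theorem~\ref{thm-mds} come
from \cite{GGK1}. The Newton polygon arguments in
Section~\ref{sec-curves} follow \cite[Section~2]{GGK2}.

\section{Preliminaries on toric surfaces and their blowups.}

\subsection{Triangles and sections.}\label{sec-toric}

We use the following standard facts; see \cite{Fulton} for the toric
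background. The surface $X=\Bl_{t_0}X_\Delta$ is projective and
$\QQ$-factorial, and $\Cl(X)$ is finitely generated. The classes $H$ and
$E$ form a basis of $\Cl(X)_\QQ$. The class $H$ is semiample, and
\[ H^2=A:=2\Area(\Delta),\qquad H\cdot E=0,\qquad E^2=-1. \]

Suppose that a translate $P$ of $c\Delta$, with $c>0$, is a lattice
triangle, and let $n\geq0$ be an integer. Then $P$ and $n$ define a line
bundle on $X$ of class $cH-nE$ in $\Cl(X)_\QQ$. Its sections are the
Laurent polynomials supported in $P$ that vanish to order at least $n$ at
$t_0$. Each vertex of $P$ corresponds to a torus fixed point. A section is
nonzero at that point if and only if its coefficient at the vertex is
nonzero.

\subsection{The nef cone.}

We need one general result on Cox rings \cite[Corollary~2.6]{AHL}:
\emph{a $\QQ$-factorial projective surface with finitely generated class
group is a MDS if and only if its effective cone is rational polyhedral
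and every nef class in $\Cl(X)_\QQ$ is semiample.}

\begin{lemma}\label{lem-cones}
Let $\xi$ be an irreducible Laurent polynomial of multiplicity $m\geq1$ at
$t_0$. Assume that its Newton polygon lies in $\Delta$ and meets all three
sides, and that $A\leq m^2$. Then $\xi$ defines a negative curve
$C\subset X$ of class $H-mE$. Moreover, $X$ is a MDS if and only if
\[ D=\frac mA H-E \]
is semiample.
\end{lemma}

\begin{proof}
Since the Newton polygon meets every side, the closure of $\{\xi=0\}$ in
$X_\Delta$ has the class given by $\Delta$. Its strict transform $C$
therefore has class $H-mE$, and $C^2=A-m^2\leq0$. We have
\begin{equation}\label{eq-D}
D\cdot C=0,\qquad mD=C+\Big(\frac{m^2}{A}-1\Big)H,
\end{equation}
so $D$ is nef. The nef classes $H$ and $D$ are orthogonal to the curves
$E$ and $C$ respectively, while $H\cdot C>0$ and $D\cdot E>0$. Hence $C$
and $E$ span the effective cone, and $H$ and $D$ span the nef cone. As $H$
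is semiample, the quoted result gives the claim.
\end{proof}

\section{The polynomials $\xi_m$.}\label{sec-curves}

We prove Theorem~\ref{thm-curves}. Set
\begin{equation}\label{eq-xi}
\xi_m=\frac{(1-xy)^{m+1}-x^m(1-y)^{m+1}}{1-x}.
\end{equation}
Expanding in powers of $y$ gives
\[ \xi_m=(-1)^mx^my^{m+1}
   +\sum_{0\leq j\leq i\leq m-1}(-1)^j\binom{m+1}{j}x^iy^j. \]
The exponents here are exactly the lattice points of $N_m$, so $N_m$ is
the Newton polygon. The numerator in \eqref{eq-xi} vanishes to order at
least $m+1$ at $t_0$, and $\xi_m(x,1)=(1-x)^m$. Thus $\xi_m$ has
multiplicity exactly $m$.

The Newton polygon of a factor of $\xi_m$ is a Minkowski summand of $N_m$.
Since $N_m$ is a triangle or a segment, such a summand is a translate of
$\lambda N_m$ with $0\leq\lambda\leq1$. The edge vector $(m,m+1)$ is
primitive, so $\lambda$ is $0$ or $1$. In any factorization one factor is
therefore a monomial, and it is constant because $\xi_m(0,0)=1$. This
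proves irreducibility.

Finally, let $\eta$ be supported in $N_m$ and vanish to order $m$ at
$t_0$. Choose $c\in k$ so that $\eta-c\xi_m$ has no term $x^my^{m+1}$.
Then $\eta-c\xi_m$ is a polynomial of degree at most $m-1$ in the
coordinates $x$ and $xy$ of the torus. It vanishes to order at least $m$
at a point, so it is zero. \qed

\section{Proof of Theorem~\ref{thm-mds}.}

Every side of $\Delta$ contains $(0,0)$ or $(m,m+1)$, so
Lemma~\ref{lem-cones} applies to $\xi_m$. We must show that $D$ is
semiample.

We first arrange that the third vertex $(r,s)$ has $0\leq r\leq m$. For
$m\geq2$ this is automatic. Indeed, write
\[ (m-1,0)=\lambda(r,s)+\mu(m,m+1),\qquad
   \lambda,\mu\geq0,\quad\lambda+\mu\leq1. \]
Then $\lambda=\Area(N_m)/\Area(\Delta)\geq1-1/m^2$, and so $\mu\leq1/m^2$.
The equation $\lambda r=m-1-\mu m$ now gives $0<r\leq m^2/(m+1)$.
For $m=1$ we have $\xi_1=1-xy^2$ and $0<A=|2r-s|\leq1$. The lattice
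automorphism $(i,j)\mapsto(i,j)+(2i-j)(1,2)$ fixes $N_1$ pointwise and
changes $r$ by $\pm A$. A suitable power of it moves $r$ into $[0,1]$.

Let $B\subset X$ be the curve defined by $y=1$. Then $B\cdot E=1$, and
$B\cdot H$ is the length of the projection of $\Delta$ to the $x$-axis,
which is $m$. Since also $D\cdot E=1$ and $D\cdot H=m$, the class of $B$
is $D$. The irreducible curves $B$ and $C$ are distinct and $B\cdot C=0$,
so they are disjoint. The stable base locus of $D$ lies in $B$, and by
\eqref{eq-D} it also lies in $C$. It is therefore empty. \qed

\section{The degree count.}

\subsection{Vanishing of a vertex coefficient.}

\begin{proposition}\label{prop-key}
Let $l,m\geq1$ and $n=l(m+1)$. Let $\zeta\in k[x,y]$ vanish to order at
least $n$ at $t_0$, and suppose that each monomial $x^iy^j$ of $\zeta$
satisfies
\begin{equation}\label{eq-support}
i\leq lm\quad\text{if }j=0,\qquad\qquad
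\frac{mj}{m+1}<i<lm+\frac{j}{m+2}\quad\text{if }j>0.
\end{equation}
Then the coefficient of $x^{lm}$ in $\zeta$ is zero.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the coefficients of $x^{lm}$ and $x^{lm}y$. Let $Z(t)$
and $W(t)$ be obtained from $\zeta$ and $\partial\zeta/\partial y$ by the
substitution
\begin{equation}\label{eq-param}
x=t^{m+1},\qquad y=-(t^{-1}+t^{-2}+\dots+t^{-m}).
\end{equation}
Put $\Phi=1+t+\dots+t^m$. Then $x-1=(t-1)\Phi$ and $y-1=-t^{-m}\Phi$, so
$\Phi^n$ divides $Z$ and $\Phi^{n-1}$ divides $W$ in $k[t^{\pm1}]$.

A monomial $x^iy^j$ of $\zeta$ contributes to $Z$ only powers $t^e$ with
\[ (m+1)i-mj\ \leq\ e\ \leq\ (m+1)i-j. \]
By \eqref{eq-support}, the lower bound is at least $0$, and at least $1$
if $j>0$. The upper bound is at most $mn-2$, except for $x^{lm}$ and
$x^{lm}y$. To see this, write $i=lm+r$, so that the upper bound is
$mn+(m+1)r-j$. The claim is clear for $r\leq0$, and for $r\geq1$ it
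follows from $j\geq(m+2)r+1$.

Differentiation in $y$ removes the monomials with $j=0$. For the others it
raises the lower bound by $m$ and the upper bound by $1$. Hence $Z$ and
$W$ lie in $k[t]$, and
\begin{align*}
Z&=a\,t^{mn}-b\,t^{mn-1}+(\text{lower terms}),\\
W&=b\,t^{mn}+(\text{lower terms}),\qquad t^{m+1}\mid W.
\end{align*}
Since $\Phi(0)\neq0$, the polynomial $W$ is divisible by
$t^{m+1}\Phi^{n-1}$, which has degree $mn+1$. Thus $W=0$, and $b=0$.
Likewise $Z$ is divisible by $\Phi^n$, which has degree $mn$, so
\[ Z=a\,\Phi^n=a\,t^{mn}+na\,t^{mn-1}+(\text{lower terms}). \]
Therefore $na=-b=0$, and $a=0$.
\end{proof}

\begin{remark}
Under \eqref{eq-param} we have $1-xy=\Phi$ and $1-y=t^{-m}\Phi$. By
\eqref{eq-xi}, the substitution parametrizes the curve $\xi_m=0$, and this
is how it was chosen. Both strict inequalities in \eqref{eq-support} are
needed. For $l=1$, the polynomial $x^m(1-y)^{m+1}$ is a counterexample if
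the left one is relaxed, and $\xi_{m+1}$ is a counterexample if the right
one is relaxed. The characteristic enters only in the last line of the
proof. In characteristic $p$ we find that $a\neq0$ forces $p\mid n$, in
agreement with the sections constructed for $l=p$ in \cite{GGK1}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-nonmds}.}

The triangle $\Delta$ contains $N_m$, each of its sides meets $N_m$, and
\[ A=(m+1)(m-1+\alpha+\beta)\leq m^2. \]
So Lemma~\ref{lem-cones} applies to $\xi_m$, and it remains to show that
$D$ is not semiample.

Let $l\geq1$ and $n=l(m+1)$. The base of $\Delta$ has length $A/(m+1)$, so
the base of $\frac{nm}{A}\Delta$ has length $lm$. Let $P$ be the translate
of $\frac{nm}{A}\Delta$ with base $[0,lm]\times\{0\}$. It consists of the
points $(i,j)$ with
\[ j\geq0,\qquad
   \frac{m+\alpha}{m+1}\,j\ \leq\ i\ \leq\ lm+\frac{1-\beta}{m+1}\,j. \]
Because $\alpha>0$ and $\beta>1/(m+2)$, every lattice point of $P$
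satisfies \eqref{eq-support}.

For all sufficiently divisible $l$, the triangle $P$ is a lattice
triangle, and $P$ and $n$ define a line bundle of class $nD$ as in
Section~\ref{sec-toric}. By Proposition~\ref{prop-key}, every section of
this bundle vanishes at the fixed point corresponding to the vertex
$(lm,0)$. Hence $D$ is not semiample. \qed

\medskip

It remains to verify that Theorem~\ref{thm-nonmds} contains the statement
in \cite{GGK1}.

\begin{lemma}\label{lem-range}
The inequalities \eqref{eq-oldrange} imply $\alpha+\beta<1/(m+1)$.
\end{lemma}

\begin{proof}
Put $q=m+1$, $u=\alpha/(1-(q+1)\alpha)$ and $v=q^{-1}+q^{-2}-u$. The first
line of \eqref{eq-oldrange} gives $0<u<q^{-2}$, so $v>0$. The second gives
$\beta<v/(1+v)$. Since $\alpha=u/(1+(q+1)u)$, we obtain
\begin{align*}
\frac1q-\beta-\alpha
&>\frac{q^{-2}+(q-1)u}{q(1+v)}-\frac{u}{1+(q+1)u}\\
&=\frac{(q^{-1}-qu)^2+q^{-2}u+(q-1)u^2}{q(1+v)(1+(q+1)u)}>0.\qedhere
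\end{align*}
\end{proof}

\end{document}
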